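# Exponents and scaling function of the non-thermal fixed point for quasi-1D Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quenched quasi-1D Bose gases have been observed to relax self-similarly with exponents $\alpha\approx\beta\approx0.1$. This has been attributed to a universal non-thermal fixed point whose exponents have not been derived. We determine them in the limit of weak interactions and tight confinement, where a three-body kinetic equation governs the gas. Without a scaling ansatz, we prove that every solution that remains single-peaked cools as $t^{-1/6}$. If its peak is not much colder than its wings, it also becomes Lorentzian and narrows with $\alpha=\beta=1/6$. These results hold up to the thermalization time scale and are independent of the initial state and of the details of the collision rate. In this limit, an exponent near $0.1$ can only be a transient.

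---

An isolated many-body system can forget its initial state long before it thermalizes. Near a non-thermal fixed point (NTFP) [1,2], its momentum distribution evolves as

$$n(k,t)=(t/t_0)^\alpha f_S\big[(t/t_0)^\beta k\big],\tag{1}$$

and the exponents and the function $f_S$ define a universality class.

Resummed two-body kinetics gives $\beta=1/2$ for Bose gases [3]. It does not apply in one dimension, where two colliding particles can only exchange their momenta and the exponents are expected to vanish [4]. The random defect model [5] describes the shape of quasi-1D spectra, but not their time dependence.

Experiments nevertheless find scaling with $\alpha\approx\beta\approx0.1$, first in shock-cooled $^{87}$Rb [6] and then in phase-scrambled $^6$Li$_2$ [7]. From this agreement, Liang *et al.* [7] inferred a single fixed point with a large basin of attraction. They located it near $(\xi_s/\xi_h,\ \mu/\hbar\omega_\perp)=(0,0)$, where $\xi_s$ is the initial defect width, $\xi_h$ the healing length, $\mu$ the interaction energy and $\omega_\perp$ the radial frequency. They left its theoretical explanation open.

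Here we analyze the dynamics at this point. We obtain the exponents from matching upper and lower bounds, derive the scaling function and the duration of scaling, and identify which microscopic properties matter. The peak narrows because a front carries its energy to high momenta. Such energy-conserving fronts are known in higher dimensions [8]. The closest precedent is the dynamical cooling of two-dimensional waves, which Laurie, Thalabard and Nazarenko studied with simulations and a similarity ansatz [9].

We consider a homogeneous gas of line density $n_0$, with $g_{\rm 1D}=2\hbar\omega_\perp a_s$ and $\mu=g_{\rm 1D}n_0$. We approach the point $(0,0)$ by taking $\mu\to0$ at fixed density and initial distribution, with all relevant energies far below $\hbar\omega_\perp$. The two-body interaction is then weak and, being integrable, causes no relaxation. Virtual radial excitations break integrability through a three-body coupling $g_3=-3\ln(4/3)\,g_{\rm 1D}^2/\hbar\omega_\perp$ [10,11].

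We measure momentum in units of its conserved rms value $k_0$, and time in units of

$$\tau=\frac{\hbar^3k_0^2}{12\pi m g_3^2n_0^4}.$$

We normalize $\int n\,dk=\int k^2n\,dk=1$, so that the occupation number is $n/\nu$ with $\nu=k_0/2\pi n_0\ll1$. The golden rule gives (see Supplementary)

$$\partial_tn_1=\int dk_2\cdots dk_6\,\delta(\Delta k)\,\delta(\Delta k^2)\,W P,\qquad
P=\frac{\tilde n_1\tilde n_2\tilde n_3\,n_4n_5n_6-n_1n_2n_3\,\tilde n_4\tilde n_5\tilde n_6}{\nu}.\tag{2}$$

Here $\tilde n=n+\nu$ and $\Delta\phi=\phi_1+\phi_2+\phi_3-\phi_4-\phi_5-\phi_6$. The classical limit $\nu=0$ is a six-wave kinetic equation [12] and is included below.

The waveguide has $W=1$. To test universality, we allow any rate that is symmetric within and between the two triples and satisfies

$$\Lambda^{-1}w(r)\le W\le\Lambda w(r),\qquad w(r)=(1+r)^{-s},\qquad r^2=k_1^2+k_2^2+k_3^2,$$

with arbitrary $\Lambda\ge1$ and $s\ge0$. We set $p=6+s$ and follow the effective temperature of the hottest mode and the position of the energy front,

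$$T(t)=\sup_k k^2n(k,t),\qquad K(t)=\Big(\int|k|^pn\,dk\Big)^{1/(p-2)}.$$

We consider smooth, positive, even and rapidly decaying solutions. In place of Eq. (1) we use two conditions on their shape:

$$\text{(A)}\quad\int_k^\infty|\partial_{k'}n|\,dk'\le\Lambda\,n(k,t)\ \text{ for }k\ge0,\qquad\qquad\text{(B)}\quad n(0,t)\,T(t)\le\Lambda .$$

Condition (A) says that the distribution is single-peaked. Every decreasing profile satisfies it, and bumps of bounded relative size are allowed. Condition (B) says that the peak, whose temperature is of order $1/n(0)$, is not much colder than the wings. Neither condition contains an exponent or requires the distribution to evolve at all. Both hold with $\Lambda=1$ for the random defect states fitted to the initial data in Refs. [6,7], and for the Bose–Einstein distribution.

Our main results are the following. The positive constants $c,C$ depend only on $\Lambda$ and $s$.

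**Scaling exponents.** *Let $K(0)^p\le t\le c\,\nu^{-p/3}$, and let (A) hold on $[0,t]$. Then, with $\beta=1/(6+s)$,*

$$K(t)\le Ct^{\beta},\qquad T(t)\ge c\,t^{-\beta},\qquad\Big(\frac1t\int_0^tT^{p-1}dt'\Big)^{\frac1{p-1}}\le Ct^{-\beta}.\tag{3}$$

**Scaling function.** *Let (B) hold as well, and fix $\varepsilon>0$. At all times in $[0,t]$, except for a set of total length at most $C_\varepsilon t^\beta$, there is a width $\kappa\in[cT,CT]$ such that*

$$\int\Big|\,n(k)-\frac{\kappa/\pi}{k^2+\kappa^2}\Big|\,dk\le\varepsilon .\tag{4}$$

By Eq. (3), $T$ is of order $t^{-\beta}$ apart from an arbitrarily small fraction of the time. By Eq. (4), the normalized coherence function is uniformly close to $e^{-\kappa|x|}$. For the waveguide, and for every other rate with $s=0$, the fixed point is therefore

$$\alpha=\beta=\frac16,\qquad f_S(x)\propto\frac1{1+x^2},\qquad\kappa\sim k_0\,(t/\tau)^{-1/6},\tag{5}$$

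where units have been restored in the last relation. Within the family of rates considered, only the decay $s$ at high momenta can change the universality class.

A simple estimate explains the exponent. A front that carries the energy has $T\sim1/K$ and $n(K)\sim K^{-3}$. A particle at the front can collide with two particles from the peak and produce three fast ones, the process studied in Ref. [11]. Its Bose-enhanced rate is $n(K)^2\sim K^{-6}$, which gives $K\sim t^{1/6}$. Collisions among fast particles alone have the rate $n(K)^4K^2\sim K^{-10}$. They would give $\beta=1/10$, but they are subleading.

For $s=0$ the scaling window ends at $t\sim\nu^{-2}$, when $\kappa$ reaches its equilibrium scale $\nu^{1/3}$. In physical units this time is

$$t_{\rm th}=\frac{\tau}{\nu^2}=\frac{\pi\hbar^3}{3mg_3^2n_0^2}\simeq0.35\,\frac{\hbar^3}{m\,a_s^2\mu^2}.\tag{6}$$

It is of the order of the three-body collision time [10], does not depend on the quench, and diverges as the point $(0,0)$ is approached.

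Finally, we compare with the experiments. The relation $\alpha=\beta$ agrees with both. The predicted tail exponent is $\zeta=2$, while the measured values are $2.39(18)$ for Rb and $1.60$ for Li$_2$, or $2.56$ with a fitted momentum offset [6,7]. For the three Rb data sets, Eq. (6) gives $200$, $114$ and $507$ ms, against observed windows of $75$, $37$ and $63$ ms. The lithium gas ends at $k_BT_{\rm final}\approx9\hbar\omega_\perp$ and populates radial modes, so Eq. (6), which would give seconds, does not apply to it.

The exponent $1/6$ is larger than the measured one. At most a fraction $2/M$ of the particles lies beyond $|k|=MT$, so (A) alone forces the peak to narrow at least as fast as $t^{-1/6}$. Hence *no single-peaked solution of the waveguide equation can sustain particle-conserving scaling with $\beta\approx0.1$*.

This does not conflict with the data, since both gases are trapped and have $\kappa\xi_h$ of order one. A time offset also lowers a fitted exponent [13]. For example, $(t+4\,{\rm ms})^{1/6}$ and a suitable multiple of $t^{0.1}$ differ by less than 5% over the entire Rb window of $0.7$–$75$ ms.

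In summary, we have derived the exponents and scaling function of the quasi-1D fixed point and shown their insensitivity to initial conditions and microscopic details. The results concern the kinetic equation (2), and the persistence of (A) and (B) is assumed, not proved. We have not derived the measured value $0.1$ or the later crossover window of Ref. [7]. Both shape conditions can be checked on measured profiles, and a box-trapped gas with $\kappa\xi_h\gg1$ and small $\nu$ would test Eq. (5) directly.

## Supplementary Material

### A. Kinetic equation

The ground radial mode couples to the $j$th isotropic mode, of energy $2j\hbar\omega_\perp$, with strength $2^{-j}g_{\rm 1D}$. Second-order perturbation theory gives the interaction $(g_3/6)\int\psi^{\dagger3}\psi^3$, with

$$\frac{g_3}{6}=-g_{\rm 1D}^2\sum_{j\ge1}\frac{4^{-j}}{2j\hbar\omega_\perp},$$

in agreement with Ref. [11]. Its matrix element on a length $L$ is $6g_3/L^2$. With the factor $1/(2!\,3!)$ for identical particles, the golden rule gives a collision integral with prefactor $12\pi mg_3^2/[(2\pi)^4\hbar^3]$. Rescaling yields Eq. (2).

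Write $d\sigma=\delta(\Delta k)\delta(\Delta k^2)\,d^6k$. By symmetry,

$$\int\phi\,\partial_tn\,dk=\frac16\int WP\,\Delta\phi\,d\sigma .\tag{S1}$$

The outgoing triple is the incoming one rotated about $(1,1,1)$ by an angle $\theta$, and

$$d\sigma=dk_1dk_2dk_3\,d\theta/(2\sqrt3).\tag{S2}$$

Define $\lambda(n)=\nu^{-1}\ln(1+\nu/n)$, so that $1/\tilde n\le\lambda\le1/n$. Then

$$P=\frac{n_1\cdots n_6}{\nu}\Big[e^{\nu(\lambda_1+\lambda_2+\lambda_3)}-e^{\nu(\lambda_4+\lambda_5+\lambda_6)}\Big],\tag{S3}$$

which has the sign of $\Delta\lambda$. Expanding the products also gives

$$P=(n_4-n_1)X+n_4\tilde n_1B,\tag{S4}$$

$$X=n_2n_3\tilde n_5\tilde n_6,\qquad B=(n_5-n_2)n_3\tilde n_6+(n_6-n_3)n_5\tilde n_2 .$$

Since $B=(\tilde n_2\tilde n_3n_5n_6-X)/\nu$, it has the sign of $\lambda_2+\lambda_3-\lambda_5-\lambda_6$.

Below, $\lesssim$ and $\asymp$ hide constants that depend only on $\Lambda$ and $s$. Let $V(k)$ be the left side of (A). Condition (A) gives $n(k')\le\Lambda n(k)$ for $|k'|\ge|k|$. With the normalization, for $k>0$,

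$$n(k)\le V(k)\lesssim\min(T/k^2,\ 1/k,\ 1/k^3),\qquad T\lesssim1 .$$

At least half of the energy lies in $|k|\le2K$, so

$$T\ge1/(8K).\tag{S5}$$

### B. Collision phase space

For upper bounds we may order each triple by decreasing modulus. Then $|k_1|,|k_4|\ge r/\sqrt3$. We call legs $2,3,5,6$ *soft* and also label them $a,b,c,d$ by increasing modulus, with $q=|k_d|$.

The conservation laws imply

$$k_1k_2+k_1k_3+k_2k_3=k_4k_5+k_4k_6+k_5k_6 .$$

If $d=5$, this gives $|k_4|\,q\le5r|k_c|$, and the case $d=2$ is the same. Hence $|k_c|\ge q/9$.

For powers of two $Q\le R$, let $\Omega$ be the set where $Q/2<q\le Q$ and $R/2<r\le R$. Put

$$\ell=\min(T/Q^2,1/Q),\qquad f=(n+\ell)\,\mathbf 1_{|k|\le Q},$$

so that $\int f\le3$. On $\Omega$ we have $|k_1|,|k_4|>R/4$ and $f_c,f_d\lesssim\ell\le f_a,f_b$. Each soft leg obeys $\tilde n\le(1+\nu/\ell)f$. Therefore

$$X\lesssim(\ell+\nu)^2f_af_b,\qquad |B|+n_2n_3(\tilde n_5+\tilde n_6)\lesssim(\ell+\nu)f_af_b .\tag{S6}$$

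Let $v$ be even, vanish at infinity, and have variation $\mathcal V$ on $[R/4,\infty)$. We claim that

$$\int_\Omega|v_1-v_4|\,f_af_b\,d\sigma\lesssim\frac{\mathcal VQ^3}{R^2},\qquad\int_\Omega|B|\,d\sigma\lesssim(\ell+\nu)Q .\tag{S7}$$

*Case 1: $Q\le R/16$.* Since $|k_1-k_4|\le4Q$, these two momenta have the same sign. From $|k_1^2-k_4^2|\le2Q^2$ we obtain $|k_1-k_4|\le4Q^2/R$.

Use the delta functions to eliminate $k_4$ and $k_d$. There are at most two solutions, with Jacobian $1/(2|k_4-k_d|)\lesssim1/R$. The $k_c$ integral gives at most $2Q$.

Bound $|v_1-v_4|$ by the variation of $v$ over the points with $|k|\ge R/4$ that lie within $4Q^2/R$ of $k_1$. The $k_1$ integral is then $\lesssim\mathcal VQ^2/R$, which proves the first claim. Without this factor it is at most $2R$, and Eq. (S6) gives the second.

*Case 2: $Q>R/16$, with $a,b$ in the same triple.* Equation (S2), applied to that triple, gives $\int_\Omega f_af_b\,d\sigma\lesssim R$. Both claims follow.

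*Case 3: $Q>R/16$ and $\{a,b\}=\{3,6\}$.* Fix $k_3,k_6$. For $i=1,2$ put $x_i=(k_i+k_{i+3})/2$ and $y_i=k_i-k_{i+3}$. Then $y_1+y_2$ is fixed, and the remaining measure is

$$dy_2\,dx_1dx_2\,\delta(2x_1y_1+2x_2y_2+k_3^2-k_6^2).$$

Over the allowed range, $\int|v_1-v_4|\,dx_1\lesssim\mathcal V|y_1|$. This includes opposite signs of $k_1,k_4$, for which $|y_1|\gtrsim R$.

Eliminating $x_2$ thus bounds the $x$ integrals of $|v_1-v_4|$ by $C\mathcal V|y_1|/|y_2|$. Eliminating $x_1$ bounds them by $C\mathcal VR/|y_1|$. The geometric mean $C\mathcal V(R/|y_2|)^{1/2}$ integrates over $|y_2|\le2R$ to $C\mathcal VR$, which is the first claim.

The same argument applies to the pair $(2,5)$, with $V(Q/18)\lesssim\ell$, and bounds the first term of $B$. The second term is $\lesssim\ell(\ell+\nu)(f_3+f_6)$. By Eq. (S2) its integral is $\lesssim\ell(\ell+\nu)R^2\lesssim(\ell+\nu)Q$. This proves Eq. (S7).

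### C. Speed of the energy front

Combine Eqs. (S4), (S6) and (S7) with $n_4\le V(R/4)$ and $\tilde n_1\lesssim T/R^2+\nu$. This gives

$$\int_\Omega|P|\,d\sigma\lesssim\frac{(T+\nu R^2)^2\,V(R/4)}{QR^2}.$$

On $\Omega$ we have $\big|\Delta|k|^p\big|\lesssim R^{p-2}Q^2$ and $WR^{s}\lesssim1$. Condition (A) gives $\sum_RR^{j+1}V(R/4)\lesssim\int|k|^jn\,dk$ for $j=2,6$. Jensen's inequality gives $\int k^6n\,dk\le K^4$. Summing Eq. (S1) over $Q\le R$ and then over $R$, we find

$$\frac{d}{dt}K^{p-2}\lesssim\sum_RR^3(T^2+\nu^2R^4)V(R/4)\lesssim T^2+\nu^2K^4 .\tag{S8}$$

### D. Entropy production

The classical entropy $\int\ln n\,dk$ diverges, so we truncate at a fixed level $\gamma>0$ with $\gamma\ge\nu$:

$$u(n)=\min\{\lambda(n),\lambda(\gamma)\},\qquad S=\int dk\int_0^{n(k)}u(n')\,dn' .$$

We have $u\le2/(n+\gamma)$. The inequality $\ln(1+x)\le xy+\ln_+(1/y)$, with $x=n/\gamma$ and $y=\gamma^{2/3}k^2$, then gives

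$$0\le S\le10\,\gamma^{-1/3}.\tag{S9}$$

By Eq. (S1), $6\dot S=D-D_-$, where $D$ and $D_-$ are the integrals of the positive and negative parts of $WP\Delta u$. We bound both at a fixed time.

Choose any $k_*>0$ with $k_*^2n(k_*)\ge T/\Lambda$. Put $\eta=1/(60\Lambda^3)$, and let $\rho$ be the first $k>k_*$ at which $k^2n=\eta T$. Then

$$n\ge\frac{T}{\Lambda^2k_*^2}\quad(|k|\le k_*),\qquad n\ge\frac{\eta T}{\max(|k|,k_*)^2}\quad(|k|\le\rho).\tag{S10}$$

The energy normalization forces $\rho\lesssim1/T$. Hence $\gamma_0:=n(\rho)=\eta T/\rho^2\gtrsim T^3$. We assume $\gamma\le\gamma_0$.

*Negative part.* By symmetry it suffices to treat $\Delta\lambda>0>\Delta u$. Some incoming leg must then have $n<\gamma$. Thus $r>\rho$, and $u$ takes its maximal value $\lambda(\gamma)\ge1/(2\gamma)$ on that leg.

It follows that $|\Delta u|\le u_5+u_6\le2/\gamma$, and that some outgoing leg has $n<6\gamma$. By (A), $n_1,n_4\le6\Lambda\gamma$. We may therefore replace $n_4-n_1$ by $v_4-v_1$, where $v=\min(n,6\Lambda\gamma)$. Both $\mathcal V$ and $n_4$ are $\lesssim U_R:=\min(\gamma,T/R^2)$.

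If $q\le\rho$, then $u=\lambda$ on the soft legs, and

$$\lambda_1-\lambda_4>\lambda_5+\lambda_6-\lambda_2-\lambda_3>u_1-u_4 .$$

Because $u$ is a truncation of $\lambda$, this requires $\lambda_1>\lambda_4$ and so $u_1\ge u_4$. Hence $B<0$, and $0<P\le(n_4-n_1)X$.

Using $\tilde nu\le2$, $\tilde n_1\lesssim\gamma$ and Eq. (S6), we obtain in all cases

$$|P\Delta u|\lesssim|v_1-v_4|(\ell+\nu)f_af_b+\mathbf 1_{q>\rho}\,U_R|B| .$$

Apply Eq. (S7) and sum over $Q$:

$$D_-\lesssim w(\rho)\sum_{R>\rho}U_R\Big(\frac T\rho+\nu R\Big)\lesssim\frac{w(\rho)T^2}{\rho^3}\Big(\frac{\gamma\rho^2}{T}\Big)^{1/2}.\tag{S11}$$

In the last step we used $U_R\le\sqrt{\gamma T}/R$ in the first term. In the second we used $U_R\le T/R^2$ and $\nu\le\gamma\le T/\rho^2$.

*Positive part.* We now drop the ordering of the legs and keep only collisions with

$$k_1=k,\qquad k_*\le|k|\le1.3\rho,\qquad|k_2|,|k_3|\le k_*/100,$$

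and with $\theta$ in a small fixed interval around $\pi$. The slow partners are plentiful:

$$\int_{|k|\le k_*/100}n\,dk\ge\max\Big(1-\frac{200T}{k_*},\ \frac{T}{50\Lambda^2k_*}\Big)\gtrsim1 .$$

The outgoing momenta are $k_j=z_jk+c_j$ for $j=4,5,6$. The coefficients do not depend on $k$, and satisfy $\sum z_j^2=1$ and $|c_j|\le0.015k_*$. At $\theta=\pi$ the $z_j$ are $-\frac13,\frac23,\frac23$, so we may require $0.3\le|z_j|\le0.7$. Then $|k|/4\le|k_j|\le3|k|/4<\rho$.

Define

$$h=\min\{\lambda(n),\lambda(\gamma_0)\},\qquad Y=h_4+h_5+h_6,\qquad e(k)=[h(k)-Y]_+ .$$

We have $h\le u\le\lambda$, with equality for $|k|\le\rho$. Where $e>0$, it follows that $\Delta u\ge e$. Equation (S3) and convexity of the exponential give

$$\frac{P}{n_2\cdots n_6}\ge\frac{e^{\nu\lambda_1}-e^{\nu Y}}{e^{\nu\lambda_1}-1}\ge1-\frac Y{\lambda_1}\ge\frac{e(k)}{h(k)}.$$

By Eq. (S10) and $h\le1/\gamma_0$, each of $n_4,n_5,n_6,1/h(k)$ is at least $\eta T/k^2$. Averaging with Eq. (S2), we can therefore fix one choice of $(k_2,k_3,\theta)$ for which

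$$\int_{k_*\le|k|\le1.3\rho}(T/k^2)^4e(k)^2\,dk\lesssim D':=D/w(\rho).\tag{S12}$$

We compare $h$ with $\varphi(k)=17\Lambda^2(k^2-10^{-4}k_*^2)/T$. Energy conservation gives $\sum_j\varphi(k_j)\le\varphi(k)$, and Eq. (S10) gives $h\le\varphi$ for $k_*/4\le|k|\le k_*$. The excess $g=[h-\varphi]_+\mathbf 1_{|k|\ge k_*}$ thus obeys

$$g(k)\le\sum_jg(z_jk+c_j)+e(k),\qquad k_*\le|k|\le1.3\rho .$$

Let $G(y)=\int_{-y}^yg\,dk$. Integrating, and applying the Cauchy–Schwarz inequality with Eq. (S12), we get for $k_*\le y\le1.3\rho$

$$G(y)\le\sum_j|z_j|^{-1}G(y_j)+Cy^{9/2}\sqrt{D'}/T^2,\qquad y_j=|z_j|y+0.015k_* .$$

Let $H$ be the supremum of $G(y)/(y-k_*/20)^{9/2}$ over this range. Note that $G$ vanishes below $k_*$, and that $y_j-k_*/20\le|z_j|(y-k_*/20)$. Since $\sum|z_j|^{7/2}\le0.7^{3/2}<0.6$, we obtain $H\le0.6H+C\sqrt{D'}/T^2$. Thus

$$G(1.3\rho)\lesssim\rho^{9/2}\sqrt{D'}/T^2 .$$

On the other hand, $n\le\Lambda\gamma_0$ for $\rho\le|k|\le1.3\rho$. There $h\ge1/(2\Lambda\gamma_0)=30\Lambda^2\rho^2/T$, whereas $\varphi<29\Lambda^2\rho^2/T$. Hence $G(1.3\rho)\gtrsim\rho^3/T$. Comparing the two bounds, and using $\rho\lesssim1/T$ and $T\lesssim1$,

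$$D\gtrsim w(\rho)\,T^2/\rho^3\gtrsim T^{p-1}.\tag{S13}$$

By Eq. (S11), $D_-/D\lesssim(\gamma/T^3)^{1/2}$. There is therefore a constant $c_1>0$, small enough also to ensure $\gamma\le\gamma_0$, such that

$$\nu\le\gamma\le c_1T^3\quad\Longrightarrow\quad\dot S\ge D/12\gtrsim T^{p-1}.\tag{S14}$$

### E. Scaling analysis

We combine Eqs. (S5), (S8) and (S14) in the spirit of the coarsening bounds of Kohn and Otto [14]. Using entropy production under a priori conditions on the solution follows the approach of Desvillettes and Villani [15].

Let $\bar K$ be the maximum of $K$ on $[0,t]$, and choose $\gamma=c_1(8\bar K)^{-3}$. Suppose first that $\nu\le\gamma$. By Eq. (S5), Eq. (S14) then holds throughout $[0,t]$. With Eq. (S9),

$$\int_0^tT^{p-1}dt'\lesssim\int_0^tD\,dt'\lesssim\bar K .\tag{S15}$$

Moreover, $\nu^2K^4\lesssim\bar K^{-2}\lesssim T^2$. Equation (S8) and Hölder's inequality give

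$$\bar K^{p-2}\le K(0)^{p-2}+C\,t^{\frac{p-3}{p-1}}\bar K^{\frac2{p-1}} .$$

Since $(p-1)(p-2)-2=p(p-3)$, this implies

$$\bar K\le C\,[K(0)+t^{1/p}].\tag{S16}$$

Now let $K(0)^p\le t\le c\,\nu^{-p/3}$, and apply this argument on $[0,t']$ with $t'$ increasing from $0$ to $t$. For small $c$, the supposition $\nu\le\gamma$ holds at $t'=0$. Whenever it holds, Eq. (S16) improves it to $\nu\le\gamma/2$. By continuity it holds up to $t$.

Equations (S16), (S5) and (S15) now give the three bounds in Eq. (3), together with $\int_0^tD\,dt'\lesssim t^\beta$.

### F. Universal function

Under (A) and (B), $n\le\min(\Lambda^2/T,\ T/k^2)$. At least half of the particles then lie in $T/(8\Lambda^2)\le|k|\le8T$, so $n\ge1/(32T)$ somewhere in this range. After enlarging $\Lambda$, we may take this point as $k_*$ in Sec. D. Thus $k_*\asymp T$.

Set $F(x)=Tn(Tx)$ and $\hat h(x)=h(Tx)/T$. Everywhere,

$$F\lesssim(1+x^2)^{-1},\qquad0\le\hat h\lesssim1+x^2,$$

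and $F\gtrsim(1+x^2)^{-1}$ for $|x|\le\rho/T$.

Consider any sequence of such profiles with $D\to0$ and $\nu\to0$. Equation (S13) gives $TD\gtrsim(T/\rho)^{3+s}$, so $\rho/T\to\infty$. For $r\le\rho$, Eq. (S3) gives $P\Delta u\ge n_1\cdots n_6(\Delta h)^2$. In the rescaled variables,

$$TD\gtrsim\int_{r\le\rho/T}w(Tr)\,F_1\cdots F_6\,(\Delta\hat h)^2\,d\sigma .$$

Hence $\Delta\hat h\to0$ in $L^2$ on every bounded set. By the growth bound on $\hat h$, also $\langle(\Delta\hat h)^2\rangle\to0$, where the average is over independent standard Gaussians $x_1,x_2,x_3$ and uniform $\theta$.

As for Kac-type collision operators [16], this quadratic form is diagonal in the orthonormal Hermite polynomials $H_l$. Standard Gaussians with correlation $z$ satisfy $\langle H_l(x)H_{l'}(x')\rangle=\delta_{ll'}z^l$. Each entry of the rotation matrix equals $z=(1+2\cos\theta)/3$, up to a shift of $\theta$. For $\hat h=\sum_lb_lH_l$ we obtain

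$$\langle(\Delta\hat h)^2\rangle=6\sum_{l\ge1}b_l^2\,\big(1-3\langle z^l\rangle\big).$$

Here $\langle z\rangle=\langle z^2\rangle=1/3$, while $|\langle z^l\rangle|\le\langle|z|^3\rangle<1/3$ for $l\ge3$. Therefore $\sum_{l\ge3}b_l^2\to0$. Along a subsequence, the even function $\hat h$ converges almost everywhere to $A_0+A_2x^2$.

On bounded sets $F\hat h=n\lambda(n)\to1$, because $\nu\to0$. Thus $F\to(A_0+A_2x^2)^{-1}$, and the bounds on $F$ give $A_0,A_2\asymp1$. By dominated convergence the limit holds in $L^1$ and has unit integral.

Since the sequence was arbitrary, for each $\varepsilon$ there is a $d_\varepsilon>0$ such that $D,\nu\le d_\varepsilon$ imply Eq. (4). The times with $D>d_\varepsilon$ have total length $\lesssim t^\beta/d_\varepsilon$. If $\nu>d_\varepsilon$, then $t$ is bounded in terms of $\varepsilon$ and the claim is trivial. This completes the proof.

### G. Random defect model

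Conditions (A) and (B) hold with $\Lambda=1$ whenever $1/n$ is an increasing convex function of $k^2$. Condition (A) follows from monotonicity. For (B), let $\kappa$ be the half-width at half-maximum. Normalization gives $n(0)\kappa\le1$. Convexity gives $n(k)\le n(0)/(1+k^2/\kappa^2)$ for $|k|\ge\kappa$, so $T\le n(0)\kappa^2$. Hence $n(0)T\le1$.

The random defect model [5,7] has

$$\frac1{n(k)}\propto(k_{n_s}^2+k^2)\left[\frac{\sinh(k/k_{\xi_s})}{k/k_{\xi_s}}\right]^2 ,$$

where $k_{n_s}$ and $k_{\xi_s}$ are set by the defect density and width. This is a power series in $k^2$ with positive coefficients, as is the inverse of the Bose–Einstein distribution. Both therefore satisfy (A) and (B) for all values of their parameters.
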